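# Droplet dynamics in a rarefied Kawasaki gas: a short proof by reversibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a lattice gas under Kawasaki dynamics on a two-dimensional torus of volume $e^{\Theta\beta}$, in the metastable regime and as the inverse temperature $\beta$ tends to infinity. Baldassarri, Gaudillière, den Hollander, Nardi, Olivieri and Scoppola described how its quasi-square droplets appear, shrink and grow. We give a short proof of their four main theorems, subject to four amendments of the statements that are explained below. The proof uses a Poincaré inequality, equilibrium flux bounds and one explicit trajectory.

## 1 Model and results

Section 1.1 describes the problem and the method, Section 1.2 the model, and Section 1.3 the theorems. Section 1.4 is a guide to the proofs.

### 1.1 Background

A cold supersaturated gas condenses by growing a droplet beyond a critical size. Since Kawasaki dynamics conserves particles, each droplet alters the gas on which it feeds. This was analysed in [13] for a gas that is ideal outside a fixed box, and in [1] for the fully interacting gas. The results of [1] are the input for the study of nucleation in [2].

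The proof in [1] follows individual particles. It rests on the quasi-random walks of [11], colours particles by their history, and excludes some twenty large deviation events through several inductions. We replace this by three uses of reversibility.

1. *Upper bounds on waiting times* follow from a Poincaré inequality. In its proof one particle moves at a time, so the evolution of the gas need not be controlled.
2. *Upper bounds on transition probabilities* follow from the equilibrium flux and the isoperimetric inequality.
3. *Lower bounds on transition probabilities* follow from one explicit evaporation of a row. Read backwards, it is the growth of a row.

**Remark.** The separate ingredients have precedents.

- Flux bounds are standard in the pathwise approach [15], and equilibrium bounds give the lower bound on the nucleation time in [2].
- Path arguments for Dirichlet forms are classical [9]. Flows were applied to this model in [5], and Poincaré inequalities to restricted ensembles in [4].
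- Lemma 4.1 is an elementary relative of the moving particle lemma of [7], and Lemma 4.5 is a crude form of the non-collision estimate of [10].
- Sliding rows around a droplet comes from [13]; see also [3].
- The ideas that motion removes holes, and that evaporation is controlled by counting moves of cost $2U$, appear in [1]. ♠

### 1.2 Kawasaki dynamics

**• Energy and dynamics.** Let $\Lambda_\beta$ be the square torus with $e^{\Theta\beta}$ sites. A configuration is a set $\eta\subset\Lambda_\beta$ of occupied sites. With $b(\eta)$ its number of nearest-neighbour bonds, put
$$H(\eta)=-Ub(\eta)+\Delta|\eta|,\qquad w(\eta)=e^{-\beta H(\eta)}.$$
In the process $X$, a *jump* $\eta\to\xi$ of a particle to a vacant neighbouring site has rate $1\wedge w(\xi)/w(\eta)$. It is *uphill* if it raises $H$. A *cluster* is a connected component with at least two particles, and the other particles are *isolated*. Distances are in the supremum norm unless stated otherwise.

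**• Metastable regime.** Put
$$\epsilon=2U-\Delta,\qquad \ell_c=\lceil U/\epsilon\rceil,\qquad \gamma=U-(\ell_c-1)\epsilon,\qquad \theta=2\Delta-U-\gamma .$$
We assume $\frac32U<\Delta<2U$ and $\Delta<\Theta\le\theta$. Then $0<\gamma\le\min\{\epsilon,U-2\epsilon\}$. A *quasi-square* is a cluster filling an $\ell_1\times\ell_2$ rectangle with $\ell_1\le\ell_2\le\ell_1+1$. It is *subcritical* if $\ell_1<\ell_c$.

Let $\lambda=\lambda(\beta)\to\infty$ with $\lambda\log\lambda=o(\log\beta)$. Let $\mathcal R$ be the set of configurations whose clusters have at most $n_c=\ell_c(\ell_c-1)+2$ particles. In the larger set $\mathcal R'$, one exceptional cluster with fewer than $\lambda/8$ particles is allowed. Write $P$ for the law of $X$ started from $\mu_{\mathcal R}=w1_{\mathcal R}/w(\mathcal R)$. For a large constant $C^\star$, put
$$T^\star=e^{C^\star\beta}\wedge\inf\{t:X(t)\notin\mathcal R'\}.$$

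### 1.3 Main results

#### 1.3.1 Definitions and notation

For small $\alpha,d>0$, put
$$D=U+d,\qquad S=\tfrac13(4\Delta-\theta)-\alpha,\qquad L=e^{(\Delta-\alpha)\beta/2},\qquad \lambda_*=\lambda^{20}.$$

**• Active and sleeping particles.** A particle is *free* if jumps that leave the clusters unchanged can carry it a Euclidean distance larger than $L$. It is *sleeping* at time $t$ if it was never free in $[t-e^{D\beta},t]$, and *active* otherwise. Before time $e^{D\beta}$, the sleeping particles are those in quasi-squares with $\ell_1\ge2$. Labels may be permuted inside clusters by any rule.

**• Local boxes.** To draw the *boxes*, centre a $5\times5$ square at each particle of each cluster. Repeatedly replace rectangles at distance less than 5 by their circumscribed rectangle, and keep the final rectangles that contain a sleeping particle. This is done at time 0. It is done again whenever a sleeping particle is outside the boxes, a box has no sleeping particle, or a non-free particle in a box is within distance 1 of its border.

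Thus a cluster with a sleeping particle lies in a box, together with all sites within distance 2. The diameter of a box is at most ten times the number of particles that were in clusters when it was drawn.

A *coalescence* occurs when sleeping particles from different boxes come to share a box. A *box creation* occurs when a particle outside the boxes falls asleep.

**• Regular states.** The set $\mathcal X^*$ is defined by the following conditions, where the particles of a quadruple must lie in distinct components.

1. There are at most $\lambda_*$ clusters.
2. At most $\lambda_*$ quadruples have diameter below $e^{S\beta/2}$.
3. For $S<A<\Delta+\alpha$, at most $e^{(3A-4\Delta+\theta+4\alpha)\beta}$ quadruples have diameter below $e^{A\beta/2}$.
4. Each square of volume $e^{(\Delta+\alpha)\beta}$ holds between $e^{\alpha\beta/2}$ and $e^{3\alpha\beta/2}$ particles.
5. Each square of volume $e^{(\Delta-\alpha/4)\beta}$ holds at most $\lambda_*/4$ particles.

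The state is in $\mathcal X_{\Delta^+}$ if:

- the configuration is in $\mathcal X^*$;
- each box holds exactly one quasi-square, with $\ell_1\ge2$ and all its particles sleeping;
- no particle outside these quasi-squares is within distance $L$ of a box;
- no square of volume $e^{S\beta}$ holds four active particles.

**• Return times.** Let $\bar\tau_0$ be the hitting time of $\mathcal X_{\Delta^+}$. Let $\pi_i$ be the list of sizes of the quasi-squares in the boxes at time $\bar\tau_i$. Let $l_i$ be their shortest side, with $l_i=0$ if $\pi_i=\emptyset$.

If $\pi_i=\emptyset$, put $\bar\sigma_{i+1}=\bar\tau_i+e^{\Delta\beta}$. Otherwise let $\bar\sigma_{i+1}$ be the first later time at which an active particle is seen in a box. A particle counts as seen at the instant it wakes up or falls asleep. Put
$$\bar\tau_{i+1}=\inf\{t>\bar\sigma_{i+1}:X(t)\in\mathcal X_{\Delta^+}\},\qquad \bar\tau_{c,i}=\min\{\bar\tau_k:k>i,\ \pi_k\ne\pi_i\}.$$
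The *resistances* are
$$r(0)=4\Delta-2U-\Theta,\qquad r(\ell)=\min\{2U+(\ell-2)\epsilon,\ 2\Delta-U\}\quad(1\le\ell\le\infty).$$
A change $\pi_i\to\pi_{i+1}$ is *typical* in the following cases:

- $l_i=0$, and a $2\times2$ square appears;
- $2\le l_i<\ell_c$, and a smallest quasi-square loses a row of length $l_i$ (a $2\times2$ square disappears);
- $l_i\ge\ell_c$, and a quasi-square gains a row.

#### 1.3.2 Key theorems

We write SES for a quantity that is $o(e^{-C\beta})$ for every $C$. Below, $\delta>0$ is arbitrary and $\alpha,d$ are small enough, independently of $i$. In Theorem 1.1 they are also independent of $\delta$.

**Theorem 1.1 [Typical return times].** With probability $1-\mathrm{SES}$:

(a) $\bar\tau_0\wedge T^\star\le e^{(\Delta+\delta)\beta}$, and $(\bar\tau_{i+1}\wedge T^\star)-\bar\tau_i\le e^{(\Delta+\delta)\beta}$ for all $i$.

(b) $\bar\tau_{i+1}-\bar\tau_i\ge e^{(\Delta-\alpha-\delta)\beta}$ for all $i$ with $\bar\tau_{i+1}\le T^\star$, provided no particle wakes up or falls asleep at time $\bar\sigma_{i+1}$.

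For each fixed $i$, the bound in (b) holds without the proviso with probability tending to 1.

**Theorem 1.2 [Typical update times].**

(a) With probability $1-\mathrm{SES}$, for all $i$ with $\bar\tau_{c,i}\le T^\star$, either $\bar\tau_{c,i}-\bar\tau_i\le e^{(r(l_i)+\delta)\beta}$ or a coalescence occurs in $[\bar\tau_i,\bar\tau_{c,i}]$.

(b) For each $i$,
$$P\big(\bar\tau_{c,i}\le T^\star,\ \bar\tau_{c,i}-\bar\tau_i<e^{(r(l_i)-\delta)\beta}\big)\to0.$$

**Theorem 1.3 [Typical transitions].** For each $i$,
$$P\big(\bar\tau_{i+1}>T^\star\text{ or }\pi_i\to\pi_{i+1}\text{ is typical}\ \big|\ \pi_{i+1}\ne\pi_i\big)\to1 .$$

**Theorem 1.4 [Atypical transitions].** Let $Q$ be an $\ell_1\times\ell_2$ quasi-square with $2\le\ell_1<\ell_c$. Let $A_i$ be the event that $\pi_{i+1}$ is the single quasi-square $\ell_2\times(\ell_1+1)$ and that no box creation occurs in $[\bar\tau_i,\bar\tau_{i+1}]$. For each $i$,
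$$P\big(\bar\tau_{i+1}>T^\star\text{ or }A_i\ \big|\ \pi_i=Q,\ \pi_{i+1}\ne Q\big)\ge e^{-[2\Delta-U-r(\ell_1)+\delta]\beta}.$$

For fixed $i$, the probabilities in Theorems 1.2(b) and 1.3 are dominated by the pure gas and the $2\times2$ square. We therefore add a version for each droplet size.

**Theorem 1.5 [Prescribed droplet].** Fix a quasi-square $Q$ with $\ell_1\ge2$. If $Q$ is subcritical, then Theorems 1.2(b) and 1.3 also hold conditionally on $\pi_i=Q$. If $\ell_1>U/\epsilon$, the same is true for the initial law $w1_{\mathcal R'}/w(\mathcal R')$.

**Remark 1.6.** Theorems 1.1–1.4 are the four main theorems of [1]. They are slightly sharper: $\alpha$ is absent from Theorem 1.1(a), and coalescence need not be excluded in Theorems 1.2(b) and 1.3. They depart from the arXiv text of [1] in four places.

(i) For $\pi_i=\emptyset$, that text has $\bar\sigma_{i+1}=e^{\Delta\beta}$. We measure this time from $\bar\tau_i$. We have also fixed a convention for the instant at which a particle wakes up or falls asleep.

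(ii) It has $\theta$ instead of $\Theta$ in $r(0)$. By Theorem 1.2(b), that value is too small when $\Theta<\theta$.

(iii) It states Theorem 1.1(b) without the proviso. That statement is false, as shown at the end of Section 4.3.

(iv) It takes $\lambda_*=\lambda$, but then $\mathcal X^*$ is too small for SES estimates up to $T^\star$. A quasi-square with about $\lambda/10$ particles violates condition 2 by shedding six particles, which is only exponentially unlikely. (The environment estimate in [1] uses $w(\mathcal R')\le e^{C\beta}w(\mathcal R)$, which fails.) We do not treat $\lambda_*=\lambda$. Both choices give the same times $\bar\tau_i$ while the process stays in the smaller set. Also, our theorems applied with $\lambda^{1/20}$ cover the set $\mathcal X^*$ of [1], still up to the appearance of a droplet of diverging size.

The auxiliary estimates of [1] for deterministic initial configurations are neither used nor reproved. ♠

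### 1.4 Outline

Section 2 sets up the tools. Section 3 states three propositions and derives the theorems from them. Section 4 proves the propositions with the help of five lemmas, which are proved in Section 5. Appendix A contains the environment estimates.

## 2 Key tools

Section 2.1 collects consequences of reversibility and isoperimetry. Section 2.2 describes the typical environment.

### 2.1 Definitions and notation

The constants $c,C$ are positive and independent of $\beta$. We put $\rho=e^{-\Delta\beta}$ and write $\zeta+x$ for $\zeta\cup\{x\}$.

**• Flux.** A jump has conductance $q(\eta,\xi)=w(\eta)\wedge w(\xi)$. The *flux* of a set $J$ of jumps is $\sum_Jq/w(\mathcal R)$. Put
$$\mathbb M=\sum_{\eta\in\mathcal R'}\frac{w(\eta)}{w(\mathcal R)}P_\eta\ \ge\ P,$$
and call an event *negligible* if its $\mathbb M$-measure is SES. Since $\mathbb M$ is dominated by the stationary path measure with marginal $w/w(\mathcal R)$,
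$$\mathbb M(\text{a jump in }J\text{ occurs in }[0,t])\le t\,\mathrm{flux}(J).\tag{2.1}$$
Under the stationary measure, the future of a jump $\eta\to\xi$ has law $P_\xi$ and its reversed past has law $P_\eta$. If we impose a condition on either, we may therefore multiply (2.1) by a bound on its probability.

**• Isoperimetry** (cf. [12]). A finite set $\omega\subset\mathbb Z^2$ has half-perimeter $p(\omega)=2|\omega|-b(\omega)$, and $H(\omega)=Up(\omega)-\epsilon|\omega|$. The numbers of rows and columns that meet $\omega$ add up to at most $p(\omega)$. Hence $p(\omega)\le s$ implies
$$|\omega|\le a_s:=\lfloor s^2/4\rfloor,$$
with equality only for the quasi-square $Q_s$ with sides $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$. The least energy of $n$ particles is thus
$$E(n)=sU-n\epsilon,\qquad a_{s-1}<n\le a_s .$$
Sets that attain it are *optimal*. From $a_s-a_{s-1}=\lfloor s/2\rfloor$ we get
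$$a_t+a_u\le a_k+a_{t+u-k}\quad(t,u\ge k),\qquad E(n)\ge E(a_s)\quad(a_s\le n\le n_c).\tag{2.2}$$
In particular, a disconnected set with $p\le s$ has at most $a_{s-2}+1$ particles, so optimal sets are connected. Removing the exceptional cluster shows that $w(\mathcal R')\le e^{C\lambda\beta}w(\mathcal R)$.

**• Groups.** Link two particles if their graph distance is at most 2, and call the resulting components *groups*. The jump rates of the particles in a group do not depend on the other groups. A group is *large* if it has $n\ge4$ particles. Its *class* is then the $s\ge4$ for which
$$a_{s-1}+2\le n\le a_s+1.$$
Let $\mathcal V_3$ be the set of configurations without large groups. For $s\ge4$, let $\mathcal V_s$ be the set of those with exactly one large group, of class $s$. Then $\pi_i=\emptyset$ means $X(\bar\tau_i)\in\mathcal V_3$, and $\pi_i=Q_s$ means $X(\bar\tau_i)\in\mathcal V_s$.

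For a jump from $\eta$ in which a particle lands at $y$, let $\omega$ be the union of the groups of $\eta$ within graph distance 2 of $y$. Let $\omega'$ be its image under the jump. The other groups are unaffected, so the conductance is $e^{-\beta h}w(\eta\setminus\omega)$, where
$$h=H(\omega)\vee H(\omega')$$
is the *height* of the jump. If group sizes are bounded, there are at most $C|\Lambda_\beta|$ pairs $(\omega,\omega')$.

A group of $k\le3$ particles has energy at least $k(\Delta-U)+U$. Call the jump a *birth* if $\omega'$ contains a large group and $\omega$ does not. For a birth,
$$H(\omega)\ge|\omega|(\Delta-U)+2U\ge4\Delta-2U.\tag{2.3}$$

**• Standard facts.** We use the following without proof.

(F1) Effective resistances in $\Lambda_\beta$ are $O(\log|\Lambda_\beta|)$. That is, $[g(x)-g(y)]^2\le C\beta\sum_{u\sim v}[g(u)-g(v)]^2$ for all $g,x,y$.

(F2) Simple exclusion has the same spectral gap as one random walk [6]. Hence, if $\bar f$ is the uniform average of $f$ over configurations with $N$ particles, then $\sum_\eta[f(\eta)-\bar f]^2\le C|\Lambda_\beta|\sum_{\eta\to\xi}[f(\eta)-f(\xi)]^2$.

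(F3) Planar simple random walk satisfies the invariance principle and Gaussian tail bounds, and its transition probabilities at time $t$ are at most $C/t$. From distance at least $R$, it hits a fixed finite set within time $CR^2$ with probability $O(1/\log R)$. From distance of order $R$, it does so with probability at least $c/\log R$, also if confined to a proportionally larger ball. See [14].

### 2.2 Environment estimates

A particle is *crowded* if at least one of the following holds:

- it is within distance $e^{(D+d)\beta/2}$ of another particle;
- it is one of four particles of diameter at most $2e^{S\beta/2}$;
- it is within distance $3L$ of a cluster.

Let $\mathcal N(\zeta)$ consist of $\zeta$ and the sites $x$ that are crowded in $\zeta+x$. This set increases with $\zeta$. Removing a particle, or adding one outside $\mathcal N(\zeta)$, makes no new particle crowded.

Let $\mathcal G$ be the set of $\eta\in\mathcal R'\cap\mathcal X^*$ that have at most $\lambda^5$ crowded particles and satisfy
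$$\beta^{-1}\le\frac{|\eta|}{\rho|\Lambda_\beta|}\le\beta,\qquad|\mathcal N(\eta)|\le e^{\Delta\beta}.$$

**Proposition 2.1.** Outside a negligible event, $X$ stays in $\mathcal G$ before $T^\star$, and no particle moves farther than $\beta^3\sqrt t$ in a subinterval of $[0,T^\star]$ of length $t\ge1$. Moreover, with $\mu_{\mathcal R}$-probability tending to 1, no particle is crowded.

The proof is in Appendix A. While $X$ has not left $\mathcal G$, all boxes have diameter less than $\lambda^6$.

## 3 Proof of theorems

Section 3.1 states the three propositions, and Sections 3.2–3.5 apply them.

### 3.1 Key propositions

**Proposition 3.1 [Recurrence].** Let $\delta>0$ and $\ell\in\{1,\dots,\ell_c-1,\infty\}$. Outside a negligible event, every interval $I\subset[0,T^\star)$ has the following properties.

(a) If $|I|\ge e^{(r(\ell)+\delta)\beta}$, then at some time in $I$ the state is in $\mathcal X_{\Delta^+}$ and all quasi-squares in boxes have $\ell_1>\ell$.

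(b) If $|I|\ge e^{(\Delta+\delta)\beta}$, then at some time in $I$ there is no box, or some box holds an active particle.

(c) If $|I|\ge e^{(r(0)+\delta)\beta}$, then $X$ avoids $\mathcal V_3$ on a subinterval of length $t_1=e^{(\Delta+\epsilon/2)\beta}$.

For the other two propositions, put $T=e^{(\Delta+2\alpha)\beta}$ and
$$\Gamma_s=E(a_s)+2\Delta-U,\qquad W_s=|\Lambda_\beta|e^{-\beta E(a_s)},\qquad F_s=|\Lambda_\beta|e^{-\beta\Gamma_s}.$$
Direct computation gives
$$F_3=e^{-r(0)\beta},\qquad\Gamma_s-\Gamma_{s-1}=U-\lfloor s/2\rfloor\epsilon,\qquad F_{s-1}\vee F_s=W_se^{-r(\lfloor s/2\rfloor)\beta}.\tag{3.1}$$

**Proposition 3.2 [Upper bounds].** Fix $s\ge4$. There is a $\kappa>0$ such that the following hold for all small $\alpha$.

(a) The flux out of $\mathcal V_3$ is at most $CF_3$. The flux out of $\mathcal V_s$ is at most $C(F_{s-1}\vee F_s)$.

(b) Let $s'=s-1$ if $Q_s$ is subcritical, and $s'=s+1$ if $\lfloor s/2\rfloor>U/\epsilon$. The event that, within $[0,T]$, the process visits $\mathcal V_s$ and later leaves $\mathcal V_s\cup\mathcal V_{s'}$ has $\mathbb M$-measure at most $(F_{s-1}\vee F_s)e^{(\Delta-\kappa)\beta}$. For $s=4$ this bound covers every exit from $\mathcal V_3\cup\mathcal V_4$.

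(c) The probability that $X(0)\notin\mathcal V_3\cup\mathcal V_4$ and the list of classes of the large groups changes within $[0,T]$ is at most $F_3e^{(\Delta-\kappa)\beta}$.

**Proposition 3.3 [Lower bounds].** Fix $s\ge4$ and $i$, and read "$\pi_{i+1}=Q_3$" as "$\pi_{i+1}=\emptyset$". Then
$$\begin{aligned}
\mathbb M(\pi_i=Q_s)&\ge W_se^{-s\alpha\beta},\\
\mathbb M(\pi_i=Q_s,\ \pi_{i+1}=Q_{s-1},\ \bar\tau_{i+1}\le T^\star)&\ge F_{s-1}e^{(\Delta-s\alpha)\beta},\\
\mathbb M(\pi_i=Q_s,\ \pi_{i+1}=Q_{s+1},\ \bar\tau_{i+1}\le T^\star,\ \text{no box creation by }\bar\tau_{i+1})&\ge F_se^{(\Delta-s\alpha)\beta}.
\end{aligned}$$
If $Q_s$ is subcritical, the same bounds hold for $P$.

In the rest of this section we discard the negligible events of Propositions 2.1 and 3.1.

### 3.2 Proof of Theorem 1.1

Since $r(1)=\Delta$, Proposition 3.1(a) bounds $\bar\tau_0$ and $\bar\tau_{i+1}-\bar\sigma_{i+1}$. If $\pi_i\ne\emptyset$, Proposition 3.1(b) bounds $\bar\sigma_{i+1}-\bar\tau_i$, because the boxes cannot disappear unless a particle wakes up. This proves (a), also under $\mathbb M$. In particular, for fixed $i$,
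$$\bar\tau_{i+1}\wedge T^\star\le T.\tag{3.2}$$

Part (b) is trivial if $\pi_i=\emptyset$. Otherwise, under the proviso, the set of sleeping particles is constant on $[\bar\tau_i,\bar\sigma_{i+1}]$. During this interval its distance to the active particles drops from more than $L$ to less than $\lambda^6$. By Proposition 2.1 this takes time at least $cL^2\beta^{-6}$.

Finally, by Proposition 2.1, Proposition 3.2(a) and (2.1),
$$P\big(X(t)\in\mathcal V_3\text{ for all }t\le T+e^{(r(0)-\delta)\beta}\big)\to1.\tag{3.3}$$
So $P(\pi_i=\emptyset)\to1$, which gives the last claim. ∎

### 3.3 Proof of Theorem 1.2

(a) Suppose that the interval $I=[\bar\tau_i,\bar\tau_i+e^{(r(l_i)+\delta)\beta}]$ ends before $\bar\tau_{c,i}\le T^\star$ and contains no coalescence.

If $\pi_i=\emptyset$, the subinterval given by Proposition 3.1(c) contains some $\bar\tau_k$, by Theorem 1.1(a). Then $\pi_k\ne\emptyset$, a contradiction.

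Otherwise take $t\in I$ from Proposition 3.1(a), with $\ell=l_i$ if $l_i<\ell_c$ and $\ell=\infty$ if not. Let $\bar\tau_k\le t<\bar\tau_{k+1}$. Then $\pi_k=\pi_i$ and $t<\bar\sigma_{k+1}$. On $[\bar\tau_k,t]$ the set of sleeping particles is constant, and its partition into boxes can only become finer. So at time $t$ some box holds no more particles than the smallest quasi-square of $\pi_i$. This contradicts the choice of $t$.

(b) This follows from (3.2) and (3.3). ∎

### 3.4 Proof of Theorems 1.3 and 1.5

Proposition 3.3 with $s=4$ gives $P(\pi_{i+1}\ne\pi_i)\ge F_3e^{(\Delta-4\alpha)\beta}$. By (3.2) and Proposition 3.2(b,c), outside an event of probability $3F_3e^{(\Delta-\kappa)\beta}$, a change with $\bar\tau_{i+1}\le T^\star$ is $\emptyset\to Q_4$ or $Q_4\to\emptyset$. Both are typical. Taking $4\alpha<\kappa$ proves Theorem 1.3.

Now let $Q=Q_s$. In the same way, Propositions 3.2(b) and 3.3 give the conditional form of Theorem 1.3 when $s\alpha<\kappa$.

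On $\{\pi_i=Q_s\}$, the event in Theorem 1.2(b) requires an exit from $\mathcal V_s$ before time $T+e^{(r(\ell_1)-\delta)\beta}$. By Proposition 3.2(a) and (3.1), this has measure at most $CW_s(e^{(2\alpha-\epsilon)\beta}+e^{-\delta\beta})$. For small $\alpha$ this is $o(W_se^{-s\alpha\beta})$. ∎

### 3.5 Proof of Theorem 1.4

The event $\bar\tau_{i+1}>T^\star$ counts as a success, so removing it from both numerator and denominator can only lower the ratio. With $Q=Q_s$, Propositions 3.2(a) and 3.3 show that the remaining ratio is at least
$$\frac{F_se^{(\Delta-s\alpha)\beta}}{CTF_{s-1}}=C^{-1}e^{-[2\Delta-U-r(\ell_1)+(s+2)\alpha]\beta}.\qquad∎$$

## 4 Proof of propositions

Sections 4.1–4.3 prove Propositions 3.1–3.3 in turn. The lemmas stated along the way are proved in Section 5.

### 4.1 Proof of Proposition 3.1

The Dirichlet form is
$$\mathcal E(f)=\sum_{\{\eta,\xi\}}q(\eta,\xi)[f(\eta)-f(\xi)]^2=\sum_\zeta\mathcal E_\zeta(f),$$
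where $\mathcal E_\zeta$ collects the jumps with $\eta\cap\xi=\zeta$.

Call $\zeta$ *sparse* if at most $\lambda^5$ of its particles have another one within distance $\beta$. Its vacant sites then have one giant component, the *exterior*. Subsets of configurations in $\mathcal G$ are sparse.

**Lemma 4.1 [Moving a particle].** If $\zeta$ is sparse and $x,y$ are exterior, then
$$\rho\,w(\zeta)\,[f(\zeta+x)-f(\zeta+y)]^2\le\beta^C\mathcal E_\zeta(f).$$

Let $\mathcal T_\ell$ be the set of configurations in $\mathcal G$ in which no isolated particle is crowded and the clusters are quasi-squares with $\ell_1>\ell$, at mutual distance at least $\lambda^6$. Thus configurations in $\mathcal T_\infty$ have no clusters.

Let $\mathcal T'$ consist of $\mathcal T_\infty$ and the configurations obtained from $\mathcal T_1\setminus\mathcal T_\infty$ by moving one isolated particle to distance $\lceil e^{D\beta/2}\rceil$ from the union of the clusters.

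**Lemma 4.2 [Poincaré inequality].** For $f$ supported on $\mathcal G$ and $\ell\in\{1,\dots,\ell_c-1,\infty\}$,
$$w(f^2)\le e^{o(\beta)}\big[e^{r(\ell)\beta}\mathcal E(f)+w(f^21_{\mathcal T_\ell})\big].$$
If $f$ also vanishes on $\mathcal T'$, then $w(f^2)\le e^{\Delta\beta+o(\beta)}\mathcal E(f)$.

**Step 1: From an inequality to recurrence.** Suppose that
$$w(f^2)\le e^{r\beta+o(\beta)}\mathcal E(f)\quad\text{for all }f\text{ supported on }\mathcal G\setminus\mathcal T.\tag{4.1}$$
By the spectral theorem for the killed process, staying in $\mathcal G\setminus\mathcal T$ during $[u,u+t]$ has $\mathbb M$-measure at most
$$e^{C\lambda\beta}\exp\big(-te^{-r\beta-o(\beta)}\big).$$
Sum over integers $u\le e^{C^\star\beta}$. Outside a negligible event, $\mathcal T$ is then visited in every interval of length $e^{(r+\delta/2)\beta}$ before $T^\star$.

Suppose further that each visit starts a *trial*: an event of duration at most $e^{r\beta}$ and conditional probability at least $c/\beta$. An interval of length $e^{(r+\delta)\beta}$ contains at least $ce^{\delta\beta/2}$ successive trials. By the strong Markov property and another union bound, every such interval contains a success, outside a negligible event.

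**Step 2: Parts (a) and (b).** Lemma 4.2 gives (4.1) for $\mathcal T_\ell$ with $r=r(\ell)$, and for $\mathcal T'$ with $r=\Delta$.

From $\mathcal T_\ell$, the trial asks that for a time $2e^{D\beta}$ the clusters stay still and each isolated particle moves at most $\beta e^{D\beta/2}$. Jumps from these clusters cost at least $2U$, and isolated particles are independent random walks until they meet. So the trial fails with exponentially small probability. After a success the clusters are asleep, all other particles are free, and each box holds one cluster. The margins in the definition of crowded particles then put the state in $\mathcal X_{\Delta^+}$.

In $\mathcal T_\infty$ there is no box. From the rest of $\mathcal T'$, ask that the displaced particle first reaches distance 2 from the clusters between times $e^{D\beta}$ and $2e^{D\beta}$, while all other particles behave as above until then. By (F3) this has probability at least $c/\beta$. The particle is then free and in a box.

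**Step 3: Part (c).** Let $\mathcal T_0$ be the set of configurations from which $\mathcal V_3$ is avoided up to time $t_1$ with probability at least $\frac12$. It suffices to prove (4.1) for $\mathcal T_0$ with $r=r(0)$. We do this for each particle number $N$ allowed in $\mathcal G$.

Put $u_n=\rho^n\binom{|\Lambda_\beta|}{n}$. Then $u_{n-1}\le2\beta u_n$ for $n\le N$, and $u_n\le2\beta u_{n-1}$ for $N-3\le n\le N$. Summing over the number $j$ of dimers and trimers, the configurations of $\mathcal V_3$ with $n\le N$ particles have weight at most
$$u_n\sum_{j\ge0}\frac{(C\beta^3e^{-\gamma\beta})^j}{j!}\le2u_n.$$
By (2.3), the jumps between $\mathcal V_3$ and its complement therefore have total conductance at most $\beta^Ce^{-r(0)\beta}u_N$.

Let $\mathcal S$ be the set of configurations made of one $2\times2$ square and $N-4$ particles, with all components at mutual distance greater than $\beta$. Since $N^2\beta^2=o(|\Lambda_\beta|)$,
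$$|\mathcal S|\ge\tfrac12|\Lambda_\beta|\tbinom{|\Lambda_\beta|}{N-4},\qquad w(\mathcal S)\ge\beta^{-C}e^{(2U-r(0))\beta}u_N .$$
By stationarity, $\mathcal V_3$ is hit by time $t_1$ from a uniform point of $\mathcal S$ with probability at most $\beta^Ct_1e^{-2U\beta}=o(1)$. Hence at least half of $\mathcal S$ lies in $\mathcal T_0$.

Choose $\eta_0$ uniformly in $\mathcal S\cap\mathcal T_0$, so that $f(\eta_0)=0$. Move three particles of the square, one by one, to uniformly chosen sites at distance greater than $\beta$ from all other particles. Do this so as to leave behind a trimer, then a dimer, then one particle. Call the results $\eta_1,\eta_2,\eta_3$, and put $\zeta_j=\eta_{j-1}\cap\eta_j$. The point probabilities of $\zeta_1,\zeta_2,\zeta_3,\eta_3$ are at most $C$ divided by
$$|\Lambda_\beta|\tbinom{|\Lambda_\beta|}{N-4},\qquad|\Lambda_\beta|\tbinom{|\Lambda_\beta|}{N-3},\qquad\tbinom{|\Lambda_\beta|}{N-1},\qquad\tbinom{|\Lambda_\beta|}{N},$$
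respectively. Since $\zeta_j$ has $3-j$ bonds, it follows that
$$u_N\Pr(\zeta_j=\zeta)\le\beta^Ce^{r(0)\beta}\rho\,w(\zeta).$$
Lemma 4.1 now gives $u_N\,\mathbb E f(\eta_3)^2\le\beta^Ce^{r(0)\beta}\mathcal E(f)$.

All conductances are at least $\rho^N$, so (F2) gives $\rho^N\sum(f-\bar f)^2\le C|\Lambda_\beta|\mathcal E(f)$. Note that $r(0)>2\Delta-U>\Theta$. Therefore
$$u_N\bar f^2\le2u_N\,\mathbb E f(\eta_3)^2+2u_N\,\mathbb E[f(\eta_3)-\bar f]^2\le\beta^Ce^{r(0)\beta}\mathcal E(f),$$
and so
$$w(f^21_{\mathcal T_\infty})\le\rho^N\sum(f-\bar f)^2+u_N\bar f^2\le\beta^Ce^{r(0)\beta}\mathcal E(f).$$
Lemma 4.2 with $\ell=\infty$ yields (4.1). ∎

### 4.2 Proof of Proposition 3.2

With $\omega,\omega'$ as in Section 2.1, we distinguish three kinds of jump.

- A jump is *idle* if neither set contains a large group, or if each is a single group.
- It is an *exchange* if $\omega$ contains a large group, one of $\omega,\omega'$ is a single group, and the other consists of two groups: an optimal one and a single particle.
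- All other jumps, including births, are *irregular*.

An exchange between classes $s$ and $s+1$ has height at least $E(a_s+1)+\Delta=\Gamma_s$. This includes the exchange from $\mathcal V_4$ to $\mathcal V_3$, with $s=3$.

**Lemma 4.3 [Heights].** Suppose that $\omega$ contains exactly one large group, of class $s$ and size $n$. If the jump is irregular, then its height is at least $\Gamma_s+\max\{1,a_s-n\}\epsilon$.

**Lemma 4.4 [Evaporation].** Fix $s\ge4$.

(a) Let $\omega$ be optimal, of class $s$, with $|\omega|\le a_s$. Its *plateau* is the family of sets reachable from it by jumps that keep $p\le s+1$. These sets are connected and lie in the circumscribed rectangle of $\omega$. If $\omega$ evolves alone and $t\le e^{\Delta\beta}$, then with probability at least $c$ it stays on its plateau during $[0,t]$ and equals $\omega$ at time $t$.

(b) A *loss* is a piece of trajectory that starts in $\mathcal V_s$ with a large group as in (a), continues by idle jumps, and ends with an exchange that removes a particle. From any configuration, $k$ successive losses occur within time $t$ with probability at most $(Cte^{-2U\beta})^k$.

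**Part (a).** By (2.3), births from $\mathcal V_3$ have flux at most $CF_3$. Births in the presence of one large group of size $n$ have flux at most $C|\Lambda_\beta|e^{-\beta E(n)}F_3$, and $r(0)\ge2\Delta-U+\gamma$. Together with Lemma 4.3, this shows that the irregular jumps from $\mathcal V_s$ at size $n$ have flux at most
$$CF_s\,e^{-\max\{\gamma,(a_s-n)\epsilon\}\beta}.\tag{4.2}$$
Adding the exchanges gives (a).

**Part (b), subcritical case.** By (2.1), (3.1) and (4.2), we may discard irregular jumps from $\mathcal V_s$ and exchanges into $\mathcal V_{s+1}$. For $s=4$, the only remaining exits from $\mathcal V_3\cup\mathcal V_4$ are births from $\mathcal V_3$ with $|\omega|\ge6$. By (2.3) they have flux at most $CF_3e^{-2(\Delta-U)\beta}$.

For $s\ge5$ we may also discard irregular jumps from $\mathcal V_{s-1}$. The event then requires an exchange into $\mathcal V_{s-1}$, followed by a passage from size $a_{s-1}$ to size $a_{s-1}-1$. The exchange before the first such passage came from size $a_{s-1}+1$, and so left an optimal group. Hence a loss occurs. The measure is at most $CTF_{s-1}\cdot Te^{-2U\beta}$, which suffices because $Te^{-2U\beta}=e^{-(\epsilon-2\alpha)\beta}$.

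**Part (b), supercritical case.** Discard irregular jumps from $\mathcal V_s$ and exchanges into $\mathcal V_{s-1}$. After the visit to $\mathcal V_s$, consider the first jump from $\mathcal V_{s+1}$ that is irregular or enters $\mathcal V_{s+2}$. If it is made at size $n$, its flux is at most $CF_{s+1}e^{-(a_{s+1}-n)\epsilon\beta}$.

The reversed past of this jump descends to size $a_s+1$ by idle jumps and exchanges. As above, it contains a loss at each of the sizes $n-1,\dots,a_s+2$. So the measure is at most
$$\sum_nCTF_{s+1}e^{-(a_{s+1}-n)\epsilon\beta}\big(Te^{-2U\beta}\big)^{n-a_s-2}\le F_se^{[\Delta-(U-2\epsilon)+C\alpha]\beta}.$$

**Part (c).** The required bound equals $|\Lambda_\beta|e^{-[E(3)+\kappa]\beta}$. Consider a group of $X(0)$ with at least 9 particles. If it is disconnected, it contains two nearby components of total energy at least $2\Delta>E(3)$. If it is connected, then $\ell_c\ge4$ and its energy is at least $E(6)>E(3)$. We may therefore assume that all initial groups have at most 8 particles, and that at most $\lambda^5$ of them are large.

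Stop at the first jump $\eta\to\xi$ that is irregular or changes a class. The groups of $\eta$ have at most 10 particles. The reversed past brings each of them to at most 8 particles by idle jumps and exchanges. So each group of $\eta$ that is a $3\times3$ square or has 10 particles must at some moment be a $3\times3$ square and make a jump of cost at least $2U$. Such jumps have total rate at most $\beta e^{-2U\beta}$. In the flux we may thus add $\epsilon-3\alpha$ to the energy of each of these groups.

After this correction every large group has energy at least $E(4)$. Each large group outside $\omega$ therefore contributes a factor $CW_4\le Ce^{-\gamma\beta}$. For the jump itself there are three cases.

- It is a birth, or its only large group has class 4. The height is at least $\Gamma_3$. Since $X(0)\notin\mathcal V_3\cup\mathcal V_4$, there is a large group outside $\omega$.
- Its only large group has class 5 or 6. The corrected height is at least $\min\{\Gamma_4,\Gamma_5,\Gamma_6+\epsilon-3\alpha\}=\Gamma_4$.
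- It involves at least two large groups. The corrected height is at least $2E(4)=\Gamma_5$.

Summing over the number of large groups outside $\omega$, we obtain a total of at most $CTF_3e^{-\gamma\beta}$. ∎

### 4.3 Proof of Proposition 3.3

Fix a large constant $K$, depending on $s$ and $i$. We call the isolated particles in the construction below *walkers*. They are *apart* if their distances to each other and to the origin exceed $K$. They are *parked* if, for each $j$, the $j$-th one is within distance $L$ of $(10jL,0)$.

**Lemma 4.5 [Dispersal].** Let a fixed number of independent simple random walks start apart and within distance $KL$ of the origin, and let $L^2\le t\le KL^2$. With probability at least $e^{-o(\beta)}$, uniformly in these data, they stay apart and within distance $\beta L$ of the origin during $[0,t]$, and are parked at time $t$.

**Step 1: One trajectory without gas.** Start with $Q_s$ at the origin and one parked walker, and put $\ell=\lfloor s/2\rfloor$. While the walkers are apart, they move independently of each other and of the droplet. Whenever the droplet is a quasi-square with $\ell_1\ge2$, we require it to stay still except as prescribed. Over a time $CL^2$ this costs a factor $1-o(1)$.

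A *visit* starts with parked walkers. The first walker reaches distance 2 from the droplet within time $L^2$, staying within distance $15L$ of the origin, while the others move less than $L$. It then walks straight away from the droplet, and all walkers are parked again by Lemma 4.5. By (F3), a visit has probability $e^{-o(\beta)}$.

We prescribe four stages.

1. There are $i$ visits.
2. The first $\ell-1$ particles of an outer row of length $\ell$ jump outwards, in order along the row. Each does so between $2L^2$ and $3L^2$ time units after the previous one, or after the start of the stage. In between, the droplet stays on its plateau and returns to the required shape, and the walkers are parked. Each emitted particle walks straight away in unit time and becomes a walker.
3. The last particle of the row leaves the original rectangle by the first uphill jump, within time $e^{U\beta}$. For $s=4$, the remaining trimer instead breaks up by its first two uphill jumps. Meanwhile the walkers stay apart and within distance $KL/2$ of the origin. After each release, boundedly many prescribed jumps put all walkers apart.
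4. The walkers are parked. If $s\ge5$, there are $i$ further visits. The walkers are parked once more at a deterministic final time $t_0=CL^2$.

By Lemmas 4.4(a) and 4.5, integration over the time of an emission in stage 2 gives a factor $e^{-o(\beta)}L^2e^{-2U\beta}$. In stage 3, jumps of zero cost keep the droplet in the original rectangle, and the required jumps have cost $U$. So this stage has probability $e^{-o(\beta)}$.

Sum the initial weight $w$ over the position of the first walker and over all translations. The total is at least
$$e^{-o(\beta)}\,W_s\,\rho L^2\,\big(L^2e^{-2U\beta}\big)^{\ell-1}=F_{s-1}e^{(\Delta-\ell\alpha)\beta-o(\beta)}.\tag{4.3}$$
Stage 1 alone has weight at least $W_se^{-\alpha\beta-o(\beta)}$. By reversibility, the time-reversed trajectories have the same total weight as the original ones.

**Step 2: Adding the gas.** Run an independent process from $\mu_{\mathcal R}$. With probability $1-o(1)$, it has the following properties up to time $t_0$.

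- *No three particles lie in a square of side $\beta$.* This holds initially by Proposition 2.1. The first violation has flux at most $\beta^C|\Lambda_\beta|e^{-(3\Delta-U)\beta}=o(1/t_0)$.
- *No particle falls asleep.* By the first property, isolated particles are free and a particle cannot pass directly from one dimer to another. The expected number of dimers formed is at most $e^{C\beta}$, and each survives for a time $e^{D\beta}$ with probability at most $\exp(-e^{d\beta})$.
- *No particle comes within distance $2\beta L$ of the origin.* Initially none is within distance $\beta^4L$, because $\rho\beta^8L^2\to0$. Now use Proposition 2.1.
- *No particle is crowded at the boundedly many parking times of Step 1.* These times are independent of the gas, whose law on $\mathcal R$ at any fixed time is dominated by $\mu_{\mathcal R}$.

The two systems then never interact, so their union follows Kawasaki dynamics. The initial weights multiply, and the initial union determines its two parts. Hence the weights of Step 1, multiplied by $1-o(1)$, are lower bounds for $\mathbb M$. They are lower bounds for $P$ when the initial droplet is subcritical. By Proposition 2.1 we may assume that the union stays in $\mathcal X^*$.

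**Step 3: Counting returns.** In both directions of time, $\bar\tau_0=0$. During the first $i$ visits, the only box is the 2-neighbourhood of the droplet. Each visit enters it once, and the state is back in $\mathcal X_{\Delta^+}$ by the next parking time. So each visit produces exactly one return.

Forwards, $\bar\sigma_{i+1}$ is the first emission. No return is possible while the row is incomplete, and one occurs by the first parking time of stage 4. Hence $\pi_i=Q_s$ and $\pi_{i+1}=Q_{s-1}$.

Backwards, use the construction for $Q_{s+1}$. Now $\bar\sigma_{i+1}$ is the arrival of the first particle of the new row, and in the same way $\pi_i=Q_s$ and $\pi_{i+1}=Q_{s+1}$. The droplet stays connected and keeps its sleeping particles. The arriving particles therefore fall asleep inside its box, and no box creation occurs. The three bounds follow from Step 1. ∎

**The counterexample for Remark 1.6(iii).** Apply Step 2 to the following trajectory. A $2\times2$ square rests for a time $e^{D\beta}$. One corner then jumps out and back within unit time, and the square rests again. The jump wakes a particle, which falls asleep again a time $e^{D\beta}$ after its return. Thus
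$$P\big(\bar\tau_1-\bar\tau_0\le3e^{D\beta},\ \bar\tau_1\le T^\star\big)\ge cW_4e^{-2U\beta},$$
which is not SES.

## 5 Proof of lemmas

Sections 5.1–5.5 prove Lemmas 4.1–4.5 in turn.

### 5.1 Proof of Lemma 4.1

Start from the sites of $\zeta$, and repeatedly replace two rectangles at distance at most 1 by their circumscribed rectangle. Since $\zeta$ is sparse, the final rectangles have sides at most $C\lambda^5$. Each is surrounded by a ring of sites that lie in no rectangle.

Put $g(u)=f(\zeta+u)$ outside the rectangles. On each rectangle, let $g$ be constant and equal to its value at some site of the ring. Every jump in $\mathcal E_\zeta$ has conductance at least $\rho w(\zeta)$. Cauchy–Schwarz along the rings therefore gives
$$\rho\,w(\zeta)\sum_{u\sim v}[g(u)-g(v)]^2\le\beta\,\mathcal E_\zeta(f).$$
Now (F1) proves the claim for sites outside the rectangles. Any other exterior site is joined to one of these by a vacant path of length at most $\beta$, and Cauchy–Schwarz applies again. ∎

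### 5.2 Proof of Lemma 4.2

Fix the particle number $N$. We lead each configuration to the target by a random sequence of steps, using the whole torus as a reservoir.

**1. Steps.** A particle is *exposed* if it has an exterior neighbour. To *scatter* it is to remove it, leaving $\zeta$, and put it at a uniformly chosen site outside $\mathcal N(\zeta)$. We use four kinds of step, each with a *peak* $u$ and an *increment* $v$.

| Step | Description | $u$ | $v$ |
|---|---|---|---|
| Hop | A jump of cost $h$ after which the particle is in a cluster | $h_+$ | $h$ |
| Absorption | A uniformly chosen uncrowded particle moves to a given exterior site that is next to a cluster and has $k$ occupied neighbours | $\Delta$ | $\Delta-kU$ |
| Emission | An exposed particle with $k$ neighbours, one of which remains in a cluster, is scattered | $kU$ | $kU-\Delta$ |
| Clearing | An exposed crowded particle that is isolated or in a dimer is scattered | $\Delta$ | $0$ |

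Let $\eta$ be distributed according to a measure at most $Aw$ on $\mathcal G$. Let it make a step to $\eta'$, of a fixed kind and with fixed $h$ or $k$. We claim that
$$\int[f(\eta')-f(\eta)]^2\le\beta^CAe^{u\beta}\mathcal E(f),\qquad\text{distribution of }\eta'\le\beta^CAe^{v\beta}w.\tag{5.1}$$
For a hop this holds because $w(\eta)=e^{u\beta}q(\eta,\eta')$ and $\eta'$ has at most $\beta$ predecessors.

The other steps go from $\zeta+x$ to $\zeta+y$, with $x,y$ exterior to $\zeta$. The mass passing through a given $\zeta$ is at most $\beta^CAe^{u\beta}\rho w(\zeta)$, by the following count of the sites $x$.

- In an absorption there are at most $|\Lambda_\beta|$ sites, and the particle at $x$ is chosen with probability at most $2/N$.
- In an emission there are at most $\beta$ sites, each with an extra weight $e^{kU\beta}$.
- In a clearing there are at most $|\mathcal N(\zeta)|\le e^{\Delta\beta}$ sites for an isolated particle. Dimers contribute at most $4Ne^{U\beta}\le e^{\Delta\beta}$, because $\Theta<2\Delta-U$.

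Lemma 4.1 gives the first bound in (5.1). For the second, sum over $y\in\eta'$. After an absorption there are at most $\beta$ choices, and $\rho w(\zeta)=e^{-kU\beta}w(\eta')$. After scattering there are at most $N$ choices, each of probability at most $2/|\Lambda_\beta|$, and $\rho w(\zeta)=w(\eta')$.

**2. Routes.** A *route* is a sequence of steps, stopped if it leaves $\mathcal G$. Its *level* is the sum of the increments so far. Its *barrier* is the maximum, over its steps, of the level before the step plus the peak.

*Claim. From each $\eta\in\mathcal G$ there is a route with at most $M=\lambda^C$ steps and barrier at most $r(\ell)$ that either leaves $\mathcal G$ or ends in $\mathcal T_\ell$ at level at most 0.*

The claim implies the lemma. Indeed, along a route $\eta_0,\eta_1,\dots,\eta_{\rm end}$,
$$f(\eta_0)^2\le(M+1)\Big(\sum_j[f(\eta_{j+1})-f(\eta_j)]^2+f(\eta_{\rm end})^2\Big).$$
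Integrate with $\eta_0$ distributed as $w1_{\mathcal G}$. Split according to the at most $C^M$ sequences of kinds and parameters, and apply (5.1) inductively. The accumulated factor is $\beta^{CM}=e^{o(\beta)}$.

For $\mathcal T'$, take $\ell=1$. If a cluster remains at the end, move one uniformly chosen uncrowded particle to the required distance. As for an absorption, the first bound in (5.1) holds for this step with $u=\Delta$.

**3. Proof of the claim for $\ell=1$.** Each operation below has barrier at most $\Delta$ relative to its starting level, and does not raise the level. Call a particle *loose* if it is isolated and exposed. Apply the first available operation among (O0)–(O3).

*(O0) Clear a crowded loose particle.*

*(O1) Scatter an exposed particle that has exactly one neighbour.*

*(O2) Absorb a particle at an exterior site with at least two occupied neighbours.*

When none of these is available, no exterior site has two non-exterior neighbours. The components of the non-exterior set are then rectangles. Apart from uncrowded single particles, they have both sides at least 2 and a fully occupied rim. We call them *blocks*.

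*(O3) Fill a vacancy next to the rim of a block.* By symmetry, let it be the leftmost vacancy under the top row. Move the particle above it down, at cost at most $U$. Shift the part of the top row left of the gap one step to the right, particle by particle. These hops cost 0, except the last, which gains $U$. Then absorb a particle at the vacated corner.

If (O3) is not available either, the two outer layers of every block are full. A bar of at least two particles resting on a full row can be shifted by one site, front particle first. The first hop costs $U$, the last gains $U$, and the others cost 0.

Consider a block $[1,m]\times[1,n]$, with the axes chosen so that $m\le n$. Absorb a particle at $(m+1,n-1)$, which raises the level by $\Delta-U$. A *round* shifts the top row one step to the right, and then the bar in column $m+1$ one step down. Each of these shifts has the costs just described, so the barrier is $\Delta$. After $j\le\min\{m-1,n-2\}$ rounds, the two bars are
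$$[j+1,m]\times\{n\}\qquad\text{and}\qquad\{m+1\}\times[n-1-j,n-1].$$
The newly occupied sites are adjacent to the block, hence to no other block, and they enclose no exterior site. Rounds give two more operations.

*(O4) Reshape a block with $m\le n-2$.* Perform $m-1$ rounds, emit the last particle of the top row, and absorb a particle at $(m+1,n-m-1)$. That site has two occupied neighbours.

*(O5) Translate a block with $m\in\{n-1,n\}$.* After $n-2$ rounds, the outline is $[1,m+1]\times[1,n-1]$ with a bar of length 1 or 2 on top. Slide this bar to its mirror position under $x\mapsto m+2-x$. Then undo the mirror images of the rounds and of the initial absorption. The outline has moved one step to the right, while the vacancies inside it have stayed in place.

Use (O4) when (O0)–(O3) are unavailable. When (O4) is unavailable too, take the blocks one by one. Translate each in a fixed direction until it is at distance at least $\lambda^6$ from all the others, and keep going if it contains a vacancy. Apply (O0) as needed between translations. Whenever one of (O1)–(O3) becomes available, start afresh.

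A vacancy makes (O3) available within $\lambda$ translations, and separating a block takes at most $\lambda^{12}$ translations. If all blocks are dealt with, the configuration is in $\mathcal T_1$.

To bound the number of steps, put
$$\Psi=-Ub(\eta)+\Delta\cdot\#\{\text{particles that are not loose}\}.$$
On $\mathcal G$ we have $|\Psi|\le C\lambda^5$. No operation raises $\Psi$, and each of (O1)–(O4) lowers it by at least $\epsilon$. Also, (O0) lowers the number of crowded particles, so it occurs at most $\lambda^5$ times in a row. Hence the route has at most $\lambda^C$ steps.

**4. Proof of the claim for $\ell>1$.** Continue from $\mathcal T_1$. A row of length $\ell_1<\ell_c$ is removed by $\ell_1-1$ emissions with $k=2$ and one with $k=1$. This has barrier $2U+(\ell_1-2)\epsilon=r(\ell_1)$ and total increment $\ell_1\epsilon-U<0$. In this way reduce every subcritical quasi-square with $\ell_1\le\ell$ to a dimer. Clear the dimer and apply (O0). For $\ell<\ell_c$ this reaches $\mathcal T_\ell$.

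For $\ell=\infty$, if a quasi-square remains, add rows to it by absorptions until the route leaves $\mathcal G$. Each row has barrier $2\Delta-U$ and total increment $U-\ell_2\epsilon\le0$. ∎

### 5.3 Proof of Lemma 4.3

Let $G$ be the large group, and put $k=|\omega|-n$. Note that $E(n)+2\Delta-U$ equals $\Gamma_s+(a_s-n)\epsilon$ if $n\le a_s$, and $\Gamma_s+\Delta-U$ if $n=a_s+1$.

*Case $k\ge2$.* We have $H(\omega)\ge E(n)+2\Delta-U$, which suffices unless $n=a_s$. For $n=a_s$, this bound improves by at least $\Delta-U>\epsilon$ unless $\omega$ consists of $Q_s$ and a dimer. In that case every jump is uphill.

*Case $k=1$.* If $G$ is not optimal or the jump is uphill, the height is at least $E(n)+\Delta+U=E(n)+2\Delta-U+\epsilon$. Otherwise $G$ is optimal, hence connected, both before and after the jump. The jump is then an exchange.

*Case $k=0$.* If $p(\omega)\vee p(\omega')\ge s+3$, the height is at least
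$$(s+3)U-n\epsilon=\Gamma_s+(a_s+2-n)\epsilon.$$
Suppose that both half-perimeters are at most $s+2$. The jump is not idle, so $\omega'$ has several groups. Let $t$ be the least half-perimeter among them.

If $t=2$, that group is a single particle and the rest is optimal, so the jump is an exchange.

If $t\ge3$, then (2.2) gives
$$n\le a_t+a_{s+2-t}\le a_{s-1}+2\le n.$$
So $\omega'$ consists of two quasi-squares with at least two particles each, and $p(\omega')=s+2$. Every jump from $\omega'$ is then uphill, which contradicts $p(\omega)\le s+2$. ∎

### 5.4 Proof of Lemma 4.4

A disconnected set with $p\le s+1$ has at most $a_{s-1}+1$ particles, so the sets of the plateau are connected. A particle that leaves the circumscribed rectangle becomes isolated, so they all lie in that rectangle. In particular, the plateau has bounded size.

From an optimal set, the group leaves the plateau directly at rate at most $Ce^{-2U\beta}$, and it moves to $p=s+1$ at rate at most $Ce^{-U\beta}$. From there, a bounded sequence of jumps of rate 1 leads to an optimal set. So the probability of leaving the plateau before becoming optimal again is at most $Ce^{-U\beta}$. The expected number of exits within time $t$ is therefore at most $Cte^{-2U\beta}$. Each loss contains such an exit, and (b) follows from the strong Markov property.

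For (a), consider the chain restricted to the plateau. It is reversible, and its invariant law $\nu$ satisfies $\nu(\omega)\ge c$. By the spectral theorem, its probability of being back at $\omega$ at time $t$ is at least $\nu(\omega)$. It can be coupled to the true chain with error $Cte^{-2U\beta}=o(1)$. ∎

### 5.5 Proof of Lemma 4.5

Let the *spacing* be the least distance among the walks and the origin. Fix a large $M$, and suppose that the spacing is at least $R$. Run the walks for a time $M^4R^2$. By (F3):

- they fail to stay apart with a probability that tends to 0 as $R\to\infty$;
- the final spacing is below $MR$ with probability at most $CM^{-2}$;
- some walk moves farther than $M^{5/2}R$ with probability at most $CM^{-1}$.

For $R\ge R_0(M)$, none of these happens with probability at least $\frac12$.

Spacing $R_0$ can be reached in unit time by boundedly many prescribed jumps: widen the gaps between distinct coordinates, moving the outermost walks first. Then iterate the above with $R=R_0M^j$ as long as $R\le L/M^3$. This takes time at most $L^2/2$, moves each walk at most $L$, and ends with spacing at least $L/M^3$. It has probability at least $c(M)L^{-\log2/\log M}$.

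In the remaining time, the walks end up parked with probability at least $c$, by the invariance principle. They fail to stay apart, or go beyond distance $\beta L$, with probability $o(1)$. Since $M$ is arbitrary, the lemma follows. ∎

## Appendix A Environment estimates

We prove Proposition 2.1. Call a set $B\subset\mathcal R'$ *rare* if $w(B)/w(\mathcal R)$ is SES. By (2.1), a visit to a rare set before $T^\star$ is negligible. We show that $\mathcal R'\setminus\mathcal G$ is rare. Unions of exponentially many of the sets below remain rare.

**• Counting patterns.** Let $\mathcal A$ be a family of finite sets. Say that a member *occurs* in $\eta$ if it is a union of components of $\eta$. Deleting components preserves $\mathcal R'$, so
$$w(\eta\in\mathcal R':k\text{ disjoint members occur})\le e^{C\lambda\beta}w(\mathcal R)\,\frac{w(\mathcal A)^k}{k!}.\tag{A.1}$$
For any fixed $c>0$, at most $\max\{\lambda^2,e^{c\beta}w(\mathcal A)\}$ disjoint members therefore occur, outside a rare set. By (2.2), non-exceptional clusters have energy at least $2\Delta-U$.

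**• Densities.** Apply this to the non-exceptional components that meet a square of volume $e^{(\Delta-\alpha/4)\beta}$. Every such square then holds at most $C\lambda^2$ particles. This gives condition 5 and the upper bound in condition 4. Applied to the whole torus, (A.1) gives $|\eta|\le\beta\rho|\Lambda_\beta|$.

For the lower bounds, let $B$ be a square with $v=\rho|B|\ge e^{\alpha\beta}$. Let $z_j$ be the weight of the configurations in $\mathcal R'$ with $j$ particles in $B$. Inserting an isolated particle shows that $(j+1)z_{j+1}\ge vz_j/2$ for $j\le v$. Hence $\sum_{j\le v/8}z_j\le C2^{-v/8}w(\mathcal R')$.

**• Crowded particles.** Let $\mathcal A$ consist of the non-exceptional clusters, together with the pairs and quadruples of isolated particles that appear in the definition of crowded. Then
$$w(\mathcal A)\le C\big(e^{-\gamma\beta}+e^{(2d-\gamma)\beta}+e^{-3\alpha\beta}\big).$$
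Under $\mu_{\mathcal R}$, some member occurs with probability at most $w(\mathcal A)$. This proves the last claim of the proposition.

Outside a rare set, a maximal disjoint collection of occurring members has size at most $\lambda^2$. Every crowded particle is within distance $4L$ of this collection or of the exceptional cluster. So at most $C\lambda^4\le\lambda^5$ particles are crowded. Conditions 1 and 2 follow.

**• The set $\mathcal N(\eta)$.** The sites within distance $e^{(D+d)\beta/2}$ of a particle, or within distance $3L$ of a cluster, number at most
$$C|\eta|e^{(D+d)\beta}+C\lambda^5L^2=o(e^{\Delta\beta}).$$
Any other site of $\mathcal N(\eta)$ is within distance $2e^{S\beta/2}$ of a triple of isolated particles of at most that diameter. These triples have total weight at most $Ce^{(\Delta-S-3\alpha)\beta}$. Each member of a maximal disjoint collection accounts for at most $Ce^{S\beta}$ sites. By (A.1), these sites also number $o(e^{\Delta\beta})$.

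**• Condition 3.** Put $m=e^{(3A-4\Delta+\theta)\beta}\ge e^{-3\alpha\beta}$. A maximal disjoint collection of the relevant quadruples of isolated particles has size at most $k=\max\{\lambda^2,Ce^{\alpha\beta/8}m\}$. Every relevant quadruple meets this collection or a cluster. By the density bound, their number is at most
$$(4k+\lambda^5)\big(C\lambda^2\max\{1,e^{(A-\Delta+\alpha/4)\beta}\}\big)^3\le e^{4\alpha\beta}m.$$
Here we used that $m\ge1$ when $A>\Delta-\alpha/4$. Only exponentially many diameters need to be checked.

**• Displacements.** We use an exponential tilt, as in [8]. Label permutations move a particle only within its cluster, and we ignore them here and in the applications above, which concern sets of particles that do not touch.

Tag a particle and kill the process outside $\mathcal R'$. In the generator, multiply the off-diagonal entries for the right and left jumps of the tagged particle by $e^{\vartheta}$ and $e^{-\vartheta}$. By reversibility, the resulting operator satisfies
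$$\langle f,\mathcal L_\vartheta f\rangle_w\le2(\cosh\vartheta-1)\langle f,f\rangle_w .$$
For $\vartheta=t^{-1/2}$ this gives $\|e^{t\mathcal L_\vartheta}\|\le e^2$. Hence the event that some particle has displacement larger than $\beta^2\sqrt t$ over a given interval of length $t$ before $T^\star$ has $\mathbb M$-measure at most $e^{C\lambda\beta-\beta^2}$. Sum over intervals with integer endpoints. Outside a negligible event no particle makes $\beta^2$ jumps in unit time, which covers the remaining intervals. ∎
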